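\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\t{\mathfrak{t}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\SO{\operatorname{SO}}
\def\SU{\operatorname{SU}}
\def\Spin{\operatorname{Spin}}
\def\Str{\Omega^{\operatorname{String}}}

\title{Complete Intersections in Flag Manifolds and the Witten Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
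In this paper, we answer two questions of Wiemeler on the Witten genus of generalized complete intersections in homogeneous spaces. We show that the Landweber-Stong vanishing theorem holds in positive dimensions over a full flag manifold $G/T$ if and only if $\dim_\C G/T-\operatorname{rank}G\leq 3$ or $G=G_2$. Over large flag manifolds, the string generalized complete intersections span the entire rational string bordism group. We then turn to the equivariant theory, where we prove that the vanishing may fail even if the string condition holds equivariantly. As applications, we obtain string generalized complete intersections with non-zero Witten genus in products of projective spaces and in Bott manifolds.
\end{abstract}

\noindent {\bf\small Keywords:} {\it\small Witten genus, string bordism, generalized complete intersections, flag manifolds, division polynomials}

\section{Introduction}

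\subsection{Some background}
\par The Witten genus \cite{Witten} assigns a modular form $\varphi(X)$ to each closed string manifold $X$. Landweber and Stong (see \cite[p.~87]{HBJ}) discovered that it vanishes on every string complete intersection of positive dimension in a projective space, by identifying it with the total residue of an elliptic function. Their theorem was one of the main pieces of evidence for the conjecture of Stolz \cite{Stolz} relating the Witten genus to positive Ricci curvature.

\par The residue argument does not need the equations to be holomorphic. Its natural setting is thus that of \emph{generalized complete intersections}, i.e.\ zero loci $X\subset M$ of transverse smooth sections of a sum $V$ of complex line bundles. Vanishing theorems in this setting were obtained by Chen-Han \cite{CH} and F\"orster \cite{Foerster} for products of projective spaces, by F\"orster for Hermitian symmetric spaces, by Zhou-Zhuang \cite{ZZ} and Zhuang \cite{Zhuang} for products of Grassmannians and certain flag manifolds, and by Xiao \cite{Xiao} for toric manifolds, each under its own hypotheses. In a different direction, Liu \cite{Liu} and Dessai \cite{Dessai} derived vanishing theorems from group actions.

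\par The two directions were combined by Wiemeler \cite{Wiemeler}. We call $V$, as well as $X$, \emph{admissible} if
\begin{equation}\label{Admissible}
w_2(V)=w_2(M)\quad\text{and}\quad p_1(V)=p_1(M)\ \text{ modulo torsion}.
\end{equation}
Let $G$ be a compact simply connected Lie group, acting almost effectively on a $\Spin^c$ manifold $M=G/H$. According to \cite[Theorem 1.1]{Wiemeler}, every admissible $X\subset M$ has zero Witten genus, provided that $H$ is not a maximal torus.

\par Two questions are left open there. The first concerns the excluded case $M=G/T$, where a finite set of points is a trivial counterexample: does the theorem hold over $G/T$ when $X$ has positive dimension \cite[Remark 4.4]{Wiemeler}? The second is whether (\ref{Admissible}) is automatic once $X$ is string \cite[Remark 4.3]{Wiemeler}, which would extend the vanishing to all string generalized complete intersections in the other homogeneous spaces.

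\subsection{Main theorems}
\par We answer the first question for every $G$. Throughout, $G$ is a non-trivial compact simply connected Lie group of rank $r$, not necessarily simple, and $\nu=\dim_\C G/T$ is its number of positive roots. Every admissible $X\subset G/T$ is string (see Section \ref{FlagManifolds}).

\begin{maintheorem}[Classification]\label{MainA}
The Witten genus vanishes on all admissible generalized complete intersections of positive dimension in $G/T$ if and only if
\[
\nu-r\leq 3\quad\text{or}\quad G=G_2.
\]
For every other $G$, there is an admissible $X\subset G/T$ of real dimension $8$ with $\hat A(X)\neq 0$.
\end{maintheorem}

Among simple groups, the vanishing therefore holds only in types $A_1,A_2,A_3,B_2$ and $G_2$. In larger flag manifolds, the Witten genus cannot be replaced by any other characteristic number either.

\begin{maintheorem}[Generation]\label{MainB}
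Let $m\geq 1$. If $r\geq 3$ and $\nu\geq 2m+\max(m,2r)$, the admissible generalized complete intersections of real dimension $4m$ in $G/T$ span $\Str_{4m}\otimes\Q$.
\end{maintheorem}

Both results will be deduced from Theorem \ref{Span} in Section \ref{Statement}, which computes the span in small codimension as well.

\subsection{Idea of proof and rational stars}
\par Over $G/T$, the bundle $V$ is a list of weights $\lambda_1,\cdots,\lambda_N$, and the condition on $p_1$ says that $q=\sum_i\lambda_i^2$ is invariant under the Weyl group. Such configurations are the eutactic stars which appear in the theory of theta blocks of Gritsenko-Skoruppa-Zagier \cite{GSZ}.

\par Our observation is that the condition has far more symmetry than the manifold. It is preserved by $\SO(N)\times\SO(q)$, although $\SO(q)$ does not act on $H^*(G/T)$. The first factor carries the generic value of $(\lambda_1,\cdots,\lambda_N)$ on the cone $q=0$ to any non-zero isotropic vector of $\C^N$. The second factor acts irreducibly on polynomials of a given degree modulo $q$. Together they show that a characteristic class not divisible by $p_1$ has non-zero integral on some star, which we may take to be rational. The details are given in Sections \ref{Stars} and \ref{NonVanishing}.

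\subsection{Equivariant theory and other ambient manifolds}
\par For simple $G$, the invariant form $q$ equals $\kappa\sum_{\alpha>0}\alpha^2$ for a rational number $\kappa\geq 0$, which we call the \emph{level} of $V$. The value $\kappa=1$ is critical: it is exactly where (\ref{Admissible}) holds in $G$-equivariant cohomology. Since we clear denominators, the argument above gives no control of the level. In Section \ref{Equivariant}, we reach the critical level by a different construction, based on the division polynomials of an elliptic curve.

\begin{maintheorem}[Critical level]\label{MainC}
For infinitely many $r$, there is an admissible $X\subset\Spin(2r+1)/T$ of level $1$ and of positive dimension with $\varphi(X)\neq 0$.
\end{maintheorem}

The level is the smallest possible, since Liu's argument gives the vanishing whenever $\kappa<1$ (Proposition \ref{LowLevel}).

\par In Section \ref{Other}, we transfer our examples to other ambient manifolds. The first corollary answers the second question above, and shows that the vanishing itself fails without (\ref{Admissible}).

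\begin{maincorollary}\label{CorA}
The product $(\C P^4)^5$ contains a string generalized complete intersection of real dimension $8$ with non-zero Witten genus. It is not admissible. For $n$ large relative to $m$, the string generalized complete intersections of real dimension $4m$ in $(\C P^{n-1})^n$ span $\Str_{4m}\otimes\Q$.
\end{maincorollary}

Admissible intersections also have zero Witten genus in all generalized Bott manifolds other than the Bott manifolds themselves \cite[Corollary 5.2]{Wiemeler}. This exception, too, persists in positive dimension.

\begin{maincorollary}\label{CorB}
There is a Bott manifold containing an admissible string generalized complete intersection of real dimension $8$ with non-zero Witten genus.
\end{maincorollary}

We make no claim about the curvature of these examples.

\section{Preliminaries}\label{Preliminaries}

\subsection{String bordism and the Witten genus}
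\par A spin vector bundle is string if its class $p_1/2$ vanishes, and a manifold is string if its tangent bundle is. Let $\bar p_j$ be the Pontryagin classes of the stable normal bundle, with $\bar p_j$ of weight $j$. By the Pontryagin-Thom theorem, $\Str_*\otimes\Q$ is concentrated in degrees divisible by $4$, and $\Str_{4m}\otimes\Q$ is dual to the weight-$m$ part of $\Q[\bar p_2,\bar p_3,\cdots]$. In particular, it vanishes in degrees $1$ to $7$.

\par Let $\sigma$ be the Weierstrass sigma function of a lattice $\Gamma\subset\C$ with invariants $g_2,g_3$. The Witten genus of a closed string manifold $X$ is the following function of $\Gamma$ (see \cite{HBJ}):
\[
\varphi(X)=\int_X\ \prod_j\frac{x_j}{\sigma(x_j)},
\]
where $\pm x_j$ are the Chern roots of $TX\otimes\C$. Since $x/\sigma(x)=1+g_2x^4/240+\cdots$, in real dimension $8$ we have
\begin{equation}\label{DimEight}
\varphi(X)=12g_2\cdot\hat A(X),\qquad \hat A(X)=\frac{1}{2880}\int_X\sum_jx_j^4=\frac{1}{1440}\int_X\bar p_2.
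\end{equation}

\subsection{Generalized complete intersections}
\par Let $M$ be a closed oriented manifold and $V=L_1\oplus\cdots\oplus L_N$ a sum of complex line bundles. The zero locus $X$ of a transverse section of $V$ has normal bundle $V|_X$ and is Poincar\'e dual to the Euler class $e(V)$. Its Pontryagin numbers thus depend only on $V$. After a small perturbation away from $X$, every subset of the components of the section is transverse as well, so $X$ is an iterated transverse intersection of submanifolds of codimension two, as in \cite{Wiemeler}. If $V$ is admissible and $H^4(M;\Z)$ is torsion-free, then $TM-V$ is string, and so is $X$.

\subsection{Flag manifolds}\label{FlagManifolds}
\par Let $M=G/T$, with Weyl group $W$. We identify the weight lattice $\Lambda$ with $H^2(M;\Z)$, and denote by $L_\lambda$ the line bundle with first Chern class $\lambda$. Elements of $\Sym(\Lambda_\Q)$ are regarded as polynomial functions on $\t_\C=\Hom(\Lambda,\C)$. We use the following standard facts \cite{Borel,BH}.
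\begin{itemize}
\item $H^*(M;\Z)$ is torsion-free, and $H^*(M;\Q)$ is the quotient of $\Sym(\Lambda_\Q)$ by the ideal generated by the $W$-invariants of positive degree.
\item $TM$ is stably trivial as a real bundle, since a regular adjoint orbit has trivial normal bundle.
\item Let $\Delta=\prod_{\alpha>0}\alpha$ and let $\varepsilon$ be the sign character of $W$. With a suitable orientation, for $f$ homogeneous of degree $\nu$,
\begin{equation}\label{Integral}
\int_Mf=\frac{1}{\Delta}\sum_{w\in W}\varepsilon(w)\cdot f\circ w.
\end{equation}
\end{itemize}

\par There are no invariants of degree one. Hence $V=L_{\lambda_1}\oplus\cdots\oplus L_{\lambda_N}$ is admissible if and only if
\begin{equation}\label{AdmissibleWeights}
\sum_{i=1}^N\lambda_i\in 2\Lambda\qquad\text{and}\qquad\sum_{i=1}^N\lambda_i^2\ \text{ is $W$-invariant}.
\end{equation}
In this case $X$ is a string manifold of real dimension $2(\nu-N)$ with stable normal bundle $V|_X$. Therefore, for any polynomial $R$,
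\begin{equation}\label{Numbers}
\int_XR(\bar p_2,\bar p_3,\cdots)=\int_M\lambda_1\cdots\lambda_N\cdot R(e_2,\cdots,e_N,0,\cdots),
\end{equation}
where $e_j$ is the $j$-th elementary symmetric polynomial in $\lambda_1^2,\cdots,\lambda_N^2$. In the same way,
\begin{equation}\label{WittenFlag}
\varphi(X)=\int_M\ \prod_{i=1}^N\sigma(\lambda_i).
\end{equation}

\section{Rational Stars}\label{Stars}
\par The parity condition in (\ref{AdmissibleWeights}) can always be arranged by scaling. We therefore work with the second condition alone, over $\Q$.
\begin{definition}
A star of length $N$ is a tuple $\lambda=(\lambda_1,\cdots,\lambda_N)\in\Lambda_\Q^N$ such that the quadratic form $q=\sum_i\lambda_i^2$ is $W$-invariant and positive definite.
\end{definition}
A star is an isometric embedding of $(\t_\C,q)$ into $\C^N$ with the form $|y|^2:=\sum_iy_i^2$, defined over $\Q$. In particular $N\geq r$. Zero entries are allowed, so a star can be lengthened at will.

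\subsection{Rotations of a star}
\par If $a\in\SO(N,\Q)$ and $g\in\SO(q,\Q)$, then $a\circ\lambda\circ g$ is a star with the same form $q$. The rational points of either group are Zariski dense in its complex points, because the groups are connected and the Cayley transform parametrizes a non-empty open subset over $\Q$.

\begin{proposition}\label{Rotation}
Assume that $r\geq 3$ and that a star of length $N$ exists. Let $F\in\Q[y_1,\cdots,y_N]$ be homogeneous of degree $\nu$ and not divisible by $|y|^2$. Then $\int_MF(\lambda)\neq 0$ for some star $\lambda$ of length $N$.
\end{proposition}
\begin{proof}
Start from any star $\lambda^0$ of length $N$, with form $q$, and fix $z\in\t_\C\setminus 0$ with $q(z)=0$. Then $\lambda^0(z)$ is a non-zero isotropic vector of $\C^N$. As $N\geq 3$, the polynomial $|y|^2$ is irreducible, so $F$ does not vanish identically on the cone $|y|^2=0$. Moreover, $\SO(N,\C)$ acts transitively on this cone minus the origin. By density, there is $a\in\SO(N,\Q)$ such that the polynomial $f=F\circ a\circ\lambda^0$ satisfies $f(z)\neq 0$. Thus $f$ is not divisible by $q$.

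Now consider
\[
\mathcal H=\Sym^\nu(\Lambda_\C)\ /\ q\cdot\Sym^{\nu-2}(\Lambda_\C).
\]
As a representation of $\SO(q,\C)$, it is isomorphic to the space of harmonic polynomials of degree $\nu$, which is irreducible since $r\geq 3$ \cite[\S 19.5]{FH}. The class of $f$ is non-zero, so its orbit spans $\mathcal H$. On the other hand, $q$ vanishes in $H^*(M;\Q)$, so $\int_M$ descends to a linear functional on $\mathcal H$. This functional is non-zero, as $\int_M\Delta=|W|$. It follows that $g\mapsto\int_Mf\circ g$ is a non-zero regular function on $\SO(q,\C)$. We choose a rational point $g$ where it does not vanish, and take $\lambda=a\circ\lambda^0\circ g$.
\end{proof}

\subsection{Existence of short stars}
\par We write $r+\delta(G)$ for the minimal length of a star. An invariant form may be rescaled independently on each simple factor of $G$, and clearly $\delta(G\times G')\leq\delta(G)+\delta(G')$.

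\begin{lemma}\label{Short}
We have $\delta(G)\leq r$. If $\nu-r\geq 4$ and $G\neq G_2$, then $r\geq 3$ and $\delta(G)\leq\nu-r-4$.
\end{lemma}
\begin{proof}
The standard coordinates on the root systems \cite{Bourbaki} give
\[
\delta=0\ \text{ for }A_1,\ A_3=D_3,\ B_n,\ C_n,\ D_n,\ F_4,\ E_8;\qquad
\delta\leq 1\ \text{ for }A_n,\ G_2,\ E_7;\qquad\delta\leq 2\ \text{ for }E_6.
\]
This proves the first assertion. Also, the only group of rank at most $2$ with $\nu-r\geq 4$ is $G_2$.

We call the types $A_1,A_2,B_2,A_3,G_2$ \emph{small}. They have $\nu-r=0,1,2,3,4$ respectively. Every other simple type has $\nu-r-\delta\geq 5$. We call $A_2$ and $G_2$ \emph{hexagonal}: in suitable rational coordinates, their invariant form is proportional to $a^2+3b^2$. The identity
\[
2(a^2+3b^2)+3c^2=(a+b+c)^2+(-a+b+c)^2+(c-2b)^2
\]
shows that $\delta=0$ for the product of a hexagonal factor with $A_1$. Adding $d^2$ to both sides gives the same for the product of two hexagonal factors. It holds for the product of a hexagonal factor with $A_3$ as well, because
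\[
(a^2+3b^2)+3(c^2+d^2+e^2)=a^2+3(b^2+c^2+d^2+e^2)
\]
is a sum of five squares by Euler's four-square identity. Consequently, a product of small factors has $\delta\leq 1$. It can have $\delta=1$ only if the number of hexagonal factors is odd and no factor is of type $A_1$ or $A_3$.

If $G$ has a factor that is not small, we obtain $\nu-r-\delta\geq 5-1=4$. If all factors are small, the inequality can fail only when $\nu-r=4$ and $\delta=1$. Then $G=A_2^i\times B_2^j\times G_2^k$ with $i+2j+4k=4$ and $i+k$ odd. The first condition makes $i$ even, so $k=1$ and $G=G_2$.
\end{proof}

\section{Non-Vanishing over Flag Manifolds}\label{NonVanishing}

\subsection{Statement of the theorem}\label{Statement}
\par If $X$ is cut out by $N$ equations in $G/T$, then $\bar p_j(X)=0$ for $j>N$. It turns out that there are no further linear constraints on its rational string bordism class.

\begin{theorem}\label{Span}
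Let $r\geq 3$ and $m\geq 1$, and assume that $N:=\nu-2m\geq r+\delta(G)$. Then the admissible generalized complete intersections of real dimension $4m$ in $G/T$ span the subspace of $\Str_{4m}\otimes\Q$ annihilated by the weight-$m$ part of the ideal $(\bar p_{N+1},\bar p_{N+2},\cdots)$.
\end{theorem}

\subsection{Proof of the theorem}
\par By (\ref{Numbers}), the ideal annihilates all these intersections. It remains to show that any non-zero $R\in\Q[\bar p_2,\cdots,\bar p_N]$ of weight $m$ has non-zero integral over one of them. Put
\[
F(y)=y_1\cdots y_N\cdot R(e_2,\cdots,e_N),\qquad e_j=e_j(y_1^2,\cdots,y_N^2).
\]
It is homogeneous of degree $N+2m=\nu$. Suppose that it is divisible by $|y|^2=e_1$. Since $|y|^2$ is irreducible, it then divides $R(e_2,\cdots,e_N)$. The quotient is invariant under permutations and sign changes of the $y_i$, and thus lies in $\Q[e_1,\cdots,e_N]$. This contradicts the algebraic independence of $e_1,\cdots,e_N$.

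\par By Proposition \ref{Rotation}, there is a star $\lambda$ of length $N$ with $\int_MF(\lambda)\neq 0$. Take a positive integer $t$ with $t\lambda_i\in 2\Lambda$ for all $i$. Then $V=\bigoplus_iL_{t\lambda_i}$ satisfies (\ref{AdmissibleWeights}), and its zero locus has
\[
\int_XR=t^\nu\int_MF(\lambda)\neq 0.
\]
This proves Theorem \ref{Span}.

\subsection{Proofs of Theorems \ref{MainA} and \ref{MainB}}
\par Under the assumptions of Theorem \ref{MainB}, we have $N\geq 2r\geq r+\delta(G)$. As $N\geq m$, the ideal in Theorem \ref{Span} has no non-zero element of weight $m$. Theorem \ref{MainB} follows.

\par For Theorem \ref{MainA}, assume first that $\nu-r\geq 4$ and $G\neq G_2$. By Lemma \ref{Short}, Theorem \ref{Span} applies with $m=2$ and $N=\nu-4\geq 3$. We obtain an admissible $X$ of real dimension $8$ with $\int_X\bar p_2\neq 0$. By (\ref{DimEight}), both $\hat A(X)$ and $\varphi(X)$ are non-zero.

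\par Conversely, let $X$ be admissible of positive dimension with $\varphi(X)\neq 0$. The form $q=\sum_i\lambda_i^2$ is positive semi-definite and $W$-invariant, so its kernel is the Cartan subalgebra of a product $G'$ of simple factors, say with $G=G'\times G''$. All $\lambda_i$ vanish on this kernel, and are therefore pulled back from the flag manifold of $G''$. If $G'$ were non-trivial, the integral (\ref{WittenFlag}) would be zero for dimension reasons. Hence $\lambda$ is a star, and $N\geq r$. Since $[X]\neq 0$ in $\Str_*\otimes\Q$, we also have $2(\nu-N)\geq 8$. Thus $\nu-r\geq 4$.

\par Finally, for $G=G_2$ these inequalities force $N=2$. Then $q=\lambda_1^2+\lambda_2^2$ has discriminant $1$ in $\Q^\times/(\Q^\times)^2$, whereas each non-zero rational multiple of $a^2+3b^2$ has discriminant $3$. So $G\neq G_2$, and Theorem \ref{MainA} is proved.

\par It is essential that the sections are only required to be smooth. Effective divisors on $G/T$ are nef, so a holomorphic complete intersection $X$ has nef weights $\lambda_i$. If $X$ has complex dimension $n\geq 2$ and $p_1(X)=0$, then $\int_X\lambda_i^2H^{n-2}=0$ for each $i$ and each ample class $H$. Taking $H$ with all $H-\lambda_j$ ample, we see that every Pontryagin number of $X$ vanishes.

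\section{Equivariant Theory}\label{Equivariant}
\par In this section, $G$ is simple. We have $H^*_G(M;\Z)=\Sym(\Lambda)$, and the equivariant first Pontryagin classes of $V$ and $TM$ are $\sum_i\lambda_i^2$ and $\sum_{\alpha>0}\alpha^2$. As $\sum_{\alpha>0}\alpha\in 2\Lambda$, an admissible $V$ has level $1$ if and only if $TM-V$ is string over the Borel construction of $M$.

\subsection{Below the critical level}
\par The following proposition is an instance of the vanishing theorems of Liu \cite{Liu} and Dessai \cite{Dessai}. We include Liu's argument, which is short in this case.

\begin{proposition}\label{LowLevel}
If $V$ is admissible of level $\kappa<1$, then $\varphi(X)=0$.
\end{proposition}
\begin{proof}
Consider the following functions on $\t_\C$:
\[
A(z)=\sum_{w\in W}\varepsilon(w)\prod_i\sigma(\lambda_i(wz)),\qquad A_0(z)=\prod_{\alpha>0}\sigma(\alpha(z)),\qquad B(z,z')=\sum_{\alpha>0}\alpha(z)\alpha(z').
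\]
For $\omega\in\Gamma$ and $k\in\Z$, we have $\sigma(u+k\omega)=(\pm1)^k e^{k\eta(\omega)(u+k\omega/2)}\sigma(u)$, where $\eta$ is the quasi-period map and the sign depends only on $\omega$. For any $\gamma\in\Hom(\Lambda,\Z)$, the integer $\sum_i\lambda_i(w\gamma)$ is even, and hence
\[
A(z+\omega\gamma)=e^{\kappa\,\eta(\omega)B(\gamma,\,z+\omega\gamma/2)}A(z).
\]
The function $A_0$ obeys the same rule with $\kappa$ replaced by $1$.

If $\alpha(z)=\omega$, the reflection in $\alpha$ sends $z$ to $z-\omega\alpha^\vee$, and $B(\alpha^\vee,z-\omega\alpha^\vee/2)=0$. Since $A$ is anti-invariant, we obtain $A(z)=-A(z)$. These hyperplanes make up the zero divisor of $A_0$, which is reduced, so $A/A_0$ is entire. On a line $z_0+\C\gamma$ with $\gamma\neq 0$, it is a theta function of degree $(\kappa-1)B(\gamma,\gamma)<0$, and thus vanishes. Therefore $A=0$. By (\ref{Integral}) and (\ref{WittenFlag}), the homogeneous part of degree $\nu$ of $A$ is $\varphi(X)\Delta$.
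\end{proof}

\subsection{Division polynomials}
\par Let $x=\wp(z)$, and let $\psi_d=\sigma(dz)/\sigma(z)^{d^2}$, which is an elliptic function for each $d\geq 1$. Put
\[
Y=\psi_2^2,\qquad Z=\psi_3,\qquad U=\psi_2\psi_4,\qquad h=\wp''=6x^2-g_2/2.
\]
The classical formulas for $\psi_2,\psi_3,\psi_4$ (see \cite{Ward}) read
\begin{equation}\label{Division}
Y=4x^3-g_2x-g_3,\qquad 4Z=12xY-h^2,\qquad U=Y(hZ-Y^2).
\end{equation}
The roots of $Y$ and $Z$ are the values of $x$ at the points of order $2$ and $3$ respectively. They are simple, and none is common to both. The idea of recovering a point from $\psi_2,\psi_3,\psi_4$ is due to Ward \cite{Ward}. We need it in the following form.

\begin{lemma}\label{Generate}
For a general lattice $\Gamma$, we have $\C[Y,Z,U]=\C[x]$.
\end{lemma}
\begin{proof}
The morphism $(Y,Z,U):\C\to\C^3$ is finite, so it suffices to show that it is injective and immersive. Where $YZ\neq 0$, formulas (\ref{Division}) give a regular left inverse:
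\[
h=\frac{U+Y^3}{YZ},\qquad x=\frac{4Z+h^2}{12Y}.
\]
At the roots of $Y$ and $Z$, the morphism is immersive because these roots are simple. It remains to arrange that $Z$ separates the roots of $Y$, and that $Y$ separates the roots of $Z$. Each is a Zariski open condition on $(g_2,g_3)$, so one example for each is enough.

If the roots of $Y$ are $-3,1,2$, then $h$ takes the values $40,-8,10$ there, and the values of $Z=-h^2/4$ are distinct. If $(g_2,g_3)=(4,0)$, the roots of $Z=3x^4-6x^2-1$ satisfy $x^2=1\pm2/\sqrt3$, and $Y=\pm8x/\sqrt3$ there. Thus $Y$ takes two opposite real values and two opposite imaginary values, all non-zero.
\end{proof}

\par We fix such a lattice. For an odd number $n=2r-1$, let $\mathcal D_n$ be the set of multisets $D$ of positive integers with $\sum_{d\in D}d^2=n$ and with odd cardinality $|D|$. For $D\in\mathcal D_n$, the product $\prod_{d\in D}\psi_d$ is an even elliptic function with poles only on $\Gamma$. Hence
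\begin{equation}\label{PD}
f_D(z):=\prod_{d\in D}\sigma(dz)=\sigma(z)^n\cdot P_D(x)
\end{equation}
for a polynomial $P_D$ of degree exactly $(n-|D|)/2=\sum_{d\in D}(d^2-1)/2$. This degree is at most $r-1$, and is never equal to $1$.

\begin{lemma}\label{Basis}
Let $n=2r-1=169s^2$ with $s$ odd and sufficiently large. Then the $P_D$ with $D\in\mathcal D_n$ span the space of polynomials of degree at most $r-1$.
\end{lemma}
\begin{proof}
By Lemma \ref{Generate}, the polynomials of degree at most $82$ lie in the span of a fixed finite set of monomials $Y^aZ^bU^c$. For $n$ large, each of these monomials equals some $P_D$: we take $2a+c$ twos, $b$ threes and $c$ fours, and fill up with ones. The cardinality $|D|=n-6a-8b-18c$ is odd.

It now suffices to find a $P_D$ of each degree $k$ with $83\leq k\leq r-1$, i.e.\ to write $n$ as a sum of $n-2k$ positive squares. We use the classical identities
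\[
169=13^2=5^2+12^2=3^2+4^2+12^2=1^2+2^2+8^2+10^2.
\]
Multiplied by $s^2$, they settle the cases $n-2k=1$ and $n-2k=3$. Combined with Lagrange's four-square theorem, they show that every integer greater than $169$ is a sum of exactly five positive squares. If $n-2k\geq 5$, we apply this to $2k+5$ and add $n-2k-5$ ones.
\end{proof}

\subsection{At the critical level}
\par Let $G=\Spin(2r+1)$, with positive roots $z_i$ and $z_i\pm z_j\ (i<j)$. Then $\sum_iz_i\in 2\Lambda$ and $\sum_{\alpha>0}\alpha^2=(2r-1)\sum_iz_i^2$. For odd power series $f_i(z)=\sum_{k\geq 1}a_{ik}z^{2k-1}$, the alternating sum over $W$ of $\prod_if_i(z_i)$ is $2^r\det(f_i(z_j))$. Since $\Delta=\pm\det(z_j^{2k-1})$, formula (\ref{Integral}) and the Cauchy-Binet formula give
\begin{equation}\label{Determinant}
\int_M\ \prod_{i=1}^rf_i(z_i)=\pm\,2^r\det(a_{ik})_{1\leq i,k\leq r},
\end{equation}
with a sign depending only on $r$.

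\par We now prove Theorem \ref{MainC}. Take $n=2r-1$ as in Lemma \ref{Basis}, choose $D_1,\cdots,D_r\in\mathcal D_n$ such that the $P_{D_i}$ are linearly independent, and put
\begin{equation}\label{Bundle}
V=\bigoplus_{i=1}^r\ \bigoplus_{d\in D_i}L_{dz_i}.
\end{equation}
The squares of its weights add up to $n\sum_iz_i^2$. Each sum $\sum_{d\in D_i}d$ is odd, so $c_1(V)\in 2\Lambda$. Thus $V$ is admissible of level $1$.

\par The degrees of $r$ linearly independent polynomials add up to at least $0+1+\cdots+(r-1)$, with equality only if they are exactly these numbers. Since no $P_D$ has degree $1$,
\[
N=\sum_{i=1}^r(n-2\deg P_{D_i})<r(2r-1)-r(r-1)=r^2=\nu.
\]
Hence the zero locus $X$ has positive dimension.

\par Finally, for $0\leq k\leq r-1$, the odd function $\sigma^nx^k$ has leading term $z^{n-2k}$. The map sending a polynomial $P$ of degree at most $r-1$ to the coefficients of $z,z^3,\cdots,z^{2r-1}$ in $\sigma^nP(x)$ is therefore a linear isomorphism. By (\ref{PD}), the determinant in (\ref{Determinant}) is non-zero for $f_i=f_{D_i}$. By (\ref{WittenFlag}), $\varphi(X)$ takes a non-zero value at our lattice. This proves Theorem \ref{MainC}.

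\par At higher level, (\ref{Bundle}) also provides a small explicit example. Take $r=4$ and
\[
D_1=\{9\},\qquad D_2=\{1,4,8\},\qquad D_3=\{4,4,7\},\qquad D_4=\{1,2,2,6,6\}.
\]
The squares in each $D_i$ add up to $81$, so $X\subset\Spin(9)/T$ is admissible of real dimension $8$. Here $e(V)=K\,z_1z_2^3z_3^3z_4^5$ with $K=9\cdot 32\cdot 112\cdot 144$. By (\ref{Determinant}), only the terms $4353z_2^4$ and $2913z_3^4$ of $\sum_i\lambda_i^4$ pair non-trivially with $e(V)$, and they do so with opposite signs. Formula (\ref{DimEight}) gives
\[
|\hat A(X)|=\frac{16K\,(4353-2913)}{2880}=8K.
\]

\section{Other Ambient Manifolds}\label{Other}

\subsection{Products of projective spaces}
\par We prove Corollary \ref{CorA}. The flag manifold $\SU(n)/T$ is the locus of pairwise orthogonal lines in $P=(\C P^{n-1})^n$. The Hermitian product of the $i$-th and the $j$-th line is a smooth section of a complex line bundle over $P$. These sections, for $i<j$, are jointly transverse to zero, because the Gram matrix map $g\mapsto g^*g$ from invertible to Hermitian matrices is a submersion.

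\par The restriction $H^2(P;\Z)\to H^2(\SU(n)/T;\Z)$ is surjective, so line bundles and their smooth sections extend from $\SU(n)/T$ to $P$. Hence every generalized complete intersection in $\SU(n)/T$ is also one in $P$. Theorem \ref{MainA} for $n=5$, where $\nu-r=6$, now gives the required $8$-manifold in $(\C P^4)^5$. It cannot be admissible there, by \cite[Theorem 1.1]{Wiemeler} as recalled in the Introduction. The last assertion follows from Theorem \ref{MainB}.

\subsection{Bott manifolds}
\par We prove Corollary \ref{CorB}. A Bott manifold is the top of a tower $B_k\to\cdots\to B_0=pt$, where $B_i$ is the sphere bundle $S(E_i\oplus\R)$ for a complex line bundle $E_i$ over $B_{i-1}$. Its cohomology is torsion-free, and its tangent bundle is stably $\bigoplus_iE_i$. The group $H^2(B_i;\Z)$ is generated by $H^2(B_{i-1};\Z)$ and the class $\tau_i$ dual to the zero section of $E_i$. We omit pull-backs along towers from the notation.

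\par Take an admissible $8$-manifold $X\subset G/T$ with $\hat A(X)\neq 0$, and let $\lambda_1,\cdots,\lambda_N$ be its weights, so that $N=\nu-4$. By Bott-Samelson \cite{BS}, there is a Bott manifold $B_\nu$ with a map of degree one to $G/T$. We need to modify it so that its Pontryagin class can be cancelled.

\par First, put $m_i=6^{\nu-i}$. We construct inductively a tower $B_i'$ with maps $f_i:B_i'\to B_i$ of non-zero degree such that $f_i^*H^2(B_i;\Z)\subset m_iH^2(B_i';\Z)$. Given $f_{i-1}$, write $f_{i-1}^*c_1(E_i)=m_{i-1}s_i$. Let $E_i'$ be the line bundle with first Chern class $6s_i$, and let $B_i'=S(E_i'\oplus\R)$. Since $(E_i')^{\otimes m_i}\cong f_{i-1}^*E_i$, the fiberwise $m_i$-th power defines a map $f_i$ with $f_i^*\tau_i=m_i\tau_i'$, as required. We obtain a map $f:B_\nu'\to G/T$ of non-zero degree.

\par Next, for each $i$ we add twelve stages to $B_\nu'$, each defined by the line bundle with first Chern class $s_i$. Let $Q$ be the resulting Bott manifold. The Euler classes $u_{i1},\cdots,u_{i,12}$ of the vertical tangent bundles of these stages satisfy $u_{ij}^2=s_i^2$ and have degree $2$ on their fibers. For a positive integer $t$, let $V_t$ be the sum of the line bundles over $Q$ with first Chern classes
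\[
2u_{ij}\quad(1\leq i\leq\nu,\ 1\leq j\leq 12)\qquad\text{and}\qquad t\cdot f^*\lambda_k\quad(1\leq k\leq N).
\]
We have
\[
w_2(Q)=0=w_2(V_t),\qquad p_1(Q)=(36+12)\sum_is_i^2=12\cdot 4\sum_is_i^2=p_1(V_t).
\]
Thus $V_t$ is admissible, and its zero locus $X_t$ is a string manifold of real dimension $8$. By (\ref{DimEight}), $\hat A(X_t)$ is a polynomial in $t$, in which the coefficient of $t^\nu$ is
\[
-\frac{1}{2880}\int_Q\ \prod_{i,j}2u_{ij}\cdot f^*\Big(\prod_k\lambda_k\cdot\sum_k\lambda_k^4\Big)=4^{12\nu}\cdot\deg f\cdot\hat A(X)\neq 0.
\]
Therefore $\varphi(X_t)\neq 0$ for all large $t$, which proves Corollary \ref{CorB}.

\end{document}
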